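\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
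\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Cox rings and Dynkin diagrams]{Cox rings of toric vector bundles and Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Klyachko filtrations of a toric vector bundle form a representation of a star-shaped quiver. In characteristic zero, we show that all bundles with a given quiver have Mori dream projectivizations and flag bundles if and only if the quiver is Dynkin of type $A$ or $D$. The main step holds in every characteristic: there are four disjoint linear subspaces of a projective space whose blow-up is not a Mori dream space, while the corresponding algebra for three subspaces is always finitely generated.

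We also answer a question of George and Manon on direct sums. Adding a toric vector bundle $\E$ preserves the class of bundles with Mori dream flag bundle if and only if $\E$ splits.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field and $X(\Sigma)$ is a smooth projective toric variety over $\K$. For a toric vector bundle $\E$ on $X(\Sigma)$ we write $\P\E$ for the bundle of rank one quotients and $\FL(\E)$ for the full flag bundle. Such a variety $Z$ is a \emph{Mori dream space} \cite{HK} if its Cox ring $\RR(Z)$ is finitely generated.

Hering, Musta\c{t}\u{a}, and Payne \cite{HMP} asked whether $\P\E$ always has this property. It does for bundles of rank two \cite{Gon,HS} and for tangent bundles \cite{HS}. Gonz\'alez, Hering, Payne, and S\"u\ss\ \cite{GHPS} gave the first counterexamples, and further sufficient conditions appear in \cite{Nod,KM}. George and Manon \cite[Theorem 1.3]{GM} proved that $\FL(\E)$ is a Mori dream space exactly when every $\P(\E^{\oplus m})$ is one.

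By Klyachko's theorem \cite{Kly}, $\E$ is determined by a vector space $E$ with one filtration for each ray of $\Sigma$. The \emph{steps} of a filtration are its distinct members other than $0$ and $E$. We say that $\E$ has \emph{type} $\bk=(k_1,\ldots,k_n)$ if exactly $n$ of its filtrations have a step, and these have $k_1,\ldots,k_n$ steps. The type puts no upper bound on the rank, and it does not change when $\E$ is replaced by $\E^{\oplus m}$.

\begin{question}\label{quest-type}
Which types force $\P\E$ and $\FL(\E)$ to be Mori dream spaces?
\end{question}

Let $T_\bk$ be the tree with a central vertex and $n$ arms containing $k_1,\ldots,k_n$ further vertices. The steps of the filtrations form a representation of $T_\bk$, with $E$ at the center. The following is proved in Section \ref{sec-four}.

\begin{theorem}\label{thm-main}
Suppose that $\K$ has characteristic zero. The following are equivalent:
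\begin{enumerate}
\item $\P\E$ is a Mori dream space for every toric vector bundle of type $\bk$;
\item $\FL(\E)$ is a Mori dream space for every toric vector bundle of type $\bk$;
\item $T_\bk$ is a Dynkin diagram of type $A$ or $D$, that is, $n\leq 2$ or $\bk=(1,1,k)$ up to order.
\end{enumerate}
If these conditions hold, $\RR(\P\E)$ is generated in $\Sym$ degree at most $2$. If they fail, there is a counterexample to (1) and (2) on every smooth projective toric surface with at least $n$ rays.
\end{theorem}

A tree $T_\bk$ which is not of type $A$ or $D$ contains $E_6=T_{(1,2,2)}$ or $\widetilde D_4=T_{(1,1,1,1)}$. We reduce the case of $E_6$ to an example of Gonz\'alez and Karu \cite{GK}, which requires characteristic zero. The case of $\widetilde D_4$ needs a new construction and occupies most of the paper.

\subsection{Four subspaces}

Bundles of type $(1,\ldots,1)$ correspond to blow-ups of projective space along linear subspaces \cite{GHPS}. This is the setting of the counterexamples of Nagata, Mukai, and Totaro to Hilbert's fourteenth problem \cite{Muk,CT,Tot}, which blow up at least eight points. Quadruples of subspaces have a tame classification, due to Gel'fand and Ponomarev \cite{GP}, so one might expect their Cox rings to be finitely generated. This is not so.

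\begin{theorem}\label{thm-four}
In every characteristic there are four pairwise disjoint linear subspaces of $\P^{1244}$, defined over the prime field, such that the blow-up along their union is not a Mori dream space.
\end{theorem}

The subspaces are explicit, and we have not tried to minimize the dimension. The number four is optimal.

\begin{corollary}\label{cor-symbolic}
The symbolic Rees algebra of a union of at most three linear subspaces is Noetherian. In every characteristic there is a union of four linear subspaces whose symbolic Rees algebra is not Noetherian.
\end{corollary}

The proof passes through a linear action of $\G_a^2$ whose invariant ring is not finitely generated. Tevelev \cite{Tev} recently found such an action over $\mathbb{C}$, answering a question of Mukai. His example does not serve our purpose, because the reduction to four subspaces requires an action of the form $(p,q)\mapsto(p,q+\alpha Ap+\beta Bp)$ for linear maps $A,B$. When $A$ and $B$ are general diagonal matrices, these are the Nagata actions for which Mukai, and Castravet and Tevelev \cite{CT}, proved finite generation.

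The obstruction we use goes back to Zariski \cite{Zar}: a nef line bundle whose restriction to a curve has degree zero and infinite order. We find it on a generic fiber. This device was used by Sannai and Tanaka \cite{ST} to obtain counterexamples over finite fields.

\subsection{Direct sums}

The next question is \cite[Question 5.2]{GM}.

\begin{question}\label{quest-sum}
Does the Mori dream property of $\FL(\E)$ pass to $\FL(\E\oplus\F)$ when $\F$ has rank at most two?
\end{question}

In rank one the answer is yes, by Lemma \ref{lem-basic}. In rank two, on a surface, the answer is no for \emph{every} $\E$ which does not split. Here \emph{split} means equivariantly isomorphic to a sum of line bundles. Let $D_1,\ldots,D_n$ be the invariant prime divisors of $X(\Sigma)$, and define $\KK_p$ by
\[0\to\O\to\bigoplus_{i=1}^n\O(pD_i)\to\KK_p\to 0.\]
On projective space these bundles were studied by Kaneyama \cite{Kan}. Their flag bundles are Mori dream spaces by \cite[Corollary 5.8]{GM}. The following is proved in Section \ref{sec-sums}.

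\begin{theorem}\label{thm-sum}
Suppose that $\K$ has characteristic zero and $\dim X(\Sigma)\geq2$. For a toric vector bundle $\E$ the following are equivalent:
\begin{enumerate}
\item $\E$ splits;
\item $\FL(\E\oplus\F)$ is a Mori dream space whenever $\FL(\F)$ is;
\item $\FL(\E\oplus\KK_p)$ is a Mori dream space for infinitely many primes $p$.
\end{enumerate}
If $X(\Sigma)$ is a surface, it suffices to test (2) on toric bundles $\F$ of rank two.
\end{theorem}

\section{Rees algebras of filtered spaces}\label{sec-rees}

In this section we recall the description of $\RR(\P\E)$ and record two tests for finite generation. We use without comment that finite generation passes to quotients, to subrings graded by a subgroup, and to invariants of reductive groups. It is also unaffected by extension of the ground field.

A \emph{filtered space} is a finite dimensional vector space $E$ with decreasing filtrations $F^1,\ldots,F^n$, each running from $E$ to $0$. The \emph{weight} $v_i(e)=\max\{r\mid e\in F^i_r\}$ extends to a valuation $v_i$ on $\Sym(E)$, which is monomial in any basis adapted to $F^i$. The \emph{Rees algebra} of $E$ is
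\[R(E)=\bigoplus_{\br\in\Z^n}\{f\in\Sym(E)\mid v_i(f)\geq r_i\text{ for all }i\}\,x^{-\br}\ \subset\ \Sym(E)[x_1^{\pm1},\ldots,x_n^{\pm1}].\]
If $E$ is the Klyachko data of a bundle $\E$ of rank at least two, then $\RR(\P\E)\cong R(E)$; see \cite{KM} and \cite[Section 2]{GM}. A filtration with no steps only contributes a free variable. On a smooth toric surface, any choice of filtrations indexed by the rays defines a bundle \cite{Kly}.

\begin{lemma}\label{lem-basic}
Shifting a filtration on a direct summand of $E$ does not change the isomorphism class of $R(E)$. Adding a one-dimensional summand adjoins a free variable to $R(E)$. If $R(E\oplus E')$ is finitely generated, so is $R(E)$.
\end{lemma}

\begin{proof}
The Rees algebra is graded by the $\Sym$ degree in each summand. A shift is undone by multiplying the elements of that summand by a power of $x_i$. A summand $\K e$ contributes the variable $e\prod_i x_i^{-v_i(e)}$. Finally, $R(E)$ is the part of $R(E\oplus E')$ of degree zero in $E'$.
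\end{proof}

\begin{lemma}\label{lem-fiber}
Let $Y\to\Spec B$ be a morphism of varieties, and let $K$ be an algebraic closure of the fraction field of $B$. If $H^0(Y,\O)$ is finitely generated over $\K$, then $H^0(Y_K,\O)$ is finitely generated over $K$.
\end{lemma}

\begin{proof}
By flat base change, $H^0(Y_K,\O)=H^0(Y,\O)\otimes_BK$.
\end{proof}

\begin{lemma}\label{lem-nef}
Let $Z$ be a projective variety, and let $\Lambda\subset\Pic(Z)$ be a free subgroup of finite rank containing an ample class. If $\bigoplus_{L\in\Lambda}H^0(Z,L)$ is finitely generated, then every nef $L\in\Lambda$ is semiample.
\end{lemma}

\begin{proof}
Fix homogeneous generators and a point $z\in Z$. A positive multiple of $L$ has a section not vanishing at $z$ if and only if $L$ lies in the cone spanned by the degrees of the generators not vanishing at $z$. This cone is closed and contains the ample classes of $\Lambda$, so it contains the nef classes.
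\end{proof}

We apply this lemma to Grassmann bundles. Let $M$ be a vector bundle, and let $\pi$ be the projection from the bundle of rank $q$ quotients of $M$, with universal quotient $\QQ$. The first fundamental theorem of invariant theory gives, in every characteristic,
\begin{equation}\label{eq-fft}
\Sym(M^{\oplus q})^{\SL_q}=\bigoplus_{m\geq0}\pi_*(\det\QQ)^m.
\end{equation}

\section{Bundles of types $A$ and $D$}\label{sec-AD}

In this section we find generators for $R(E)$ when $T_\bk$ has type $A$ or $D$. Two filtrations have a common adapted basis, so in type $A$ the algebra $R(E)$ is a polynomial ring.

Let $E$ have type $(1,1,k)$. By Gabriel's theorem \cite{Gab}, the dimension vectors of the indecomposable representations of $D_{k+3}$ are positive roots, so their entries are at most $2$. Hence $E$ is a direct sum of filtered spaces of dimension one or two. By Lemma \ref{lem-basic} we may discard those of dimension one.

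On an indecomposable summand of dimension two, the steps of the filtrations are three distinct lines. We may therefore write $E=\bigoplus_{j=1}^m\langle a_j,b_j\rangle$, where these lines are spanned by $a_j$, $b_j$, and $c_j=b_j-a_j$. After shifting, the smaller weight of each filtration on each summand is zero, and
\[v_1(a_j)=s_1,\qquad v_2(b_j)=s_2,\qquad v_3(c_j)=w_j,\qquad w_1\geq\cdots\geq w_m>0.\]
The positive integers $s_1,s_2$ do not depend on $j$, because $F^1$ and $F^2$ have one step.

\begin{theorem}\label{thm-generators}
Put $\Delta_{ij}=a_ib_j-a_jb_i$. In every characteristic, $R(E)$ is generated by $x_1,x_2,x_3$ and the elements
\[a_jx_1^{-s_1},\qquad b_jx_2^{-s_2},\qquad c_jx_3^{-w_j},\qquad \Delta_{ij}\,x_1^{-s_1}x_2^{-s_2}x_3^{-w_j}\quad(i<j).\]
\end{theorem}

The proof uses a variant of the classical basis of bracket monomials for tensor products of $\SL_2$ representations.

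\begin{proof}
The exponents above are minus the valuations of $a_j,b_j,c_j,\Delta_{ij}$. Let $f\neq0$ have degree $d_j$ in the $j$-th summand. It suffices to write $f$ as a linear combination of monomials $h$ in $a_j,b_j,c_j,\Delta_{ij}$ with $v_l(h)\geq v_l(f)$ for $l=1,2,3$.

Write $v_1(f)=s_1\alpha$ and $v_2(f)=s_2\beta$. Put $\gamma=d_1+\cdots+d_m-\alpha$ and $d_0=\gamma-\beta\geq 0$. Let $P$ be the space of polynomials of the same multidegree as $f$ with $v_1\geq v_1(f)$ and $v_2\geq v_2(f)$. Divide by $\prod a_j^{d_j}$ and put $t_j=b_j/a_j$. Then $P$ is spanned by the monomials of degree at most $d_j$ in $t_j$ and of total degree between $\beta$ and $\gamma$. After homogenizing with a variable $t_0$, it becomes the space of forms of degree $\gamma$ in $t_0,\ldots,t_m$ of degree at most $d_j$ in each $t_j$.

Let $d=d_0+\cdots+d_m$, and let $\mathcal{B}$ be the set of $e\in\Z_{\geq0}^m$ satisfying
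\[e_j\leq\min\{d_j,\ d_0+\cdots+d_{j-1}-2(e_1+\cdots+e_{j-1})\}\ \text{ for all } j,\qquad |e|\leq\gamma\leq d-|e|.\]
Put $[a]=1+q+\cdots+q^a$. We have $[a][b]=\sum_{e=0}^{\min(a,b)}q^e[a+b-2e]$. Applying this identity repeatedly to $[d_0]\cdots[d_m]$ and taking the coefficient of $q^\gamma$ gives $\dim P=|\mathcal{B}|$.

For each $e\in\mathcal{B}$ we construct an element
\[h_e=\prod_{0\leq i<j\leq m}(t_j-t_i)^{m_{ij}}\prod_{j=0}^mt_j^{n_j}\in P,\qquad\sum_{i<j}m_{ij}=e_j.\]
Choose the $m_{ij}$ successively for $j=1,\ldots,m$, using each index $i$ at most $d_i$ times in total. The first inequality defining $\mathcal{B}$ makes this possible. The unused degrees add up to $d-2|e|$, so the second inequality allows us to multiply by a monomial of degree $\gamma-|e|$. In the original variables, $h_e$ is a monomial in $a_j,b_j,c_j,\Delta_{ij}$.

Now set $t_0=1$ and $u_j=t_j-1$. Then $v_3$ is the monomial valuation with $v_3(u_j)=w_j$. Order the monomials in the $u_j$ first by weight, and then lexicographically with $u_1>\cdots>u_m$. For $i<j$ the least monomial of $t_j-t_i$ is $u_j$, so the least monomial of $h_e$ is $u^e$. These monomials are distinct, so the $h_e$ form a basis of $P$. For the same reason, $v_3(f)$ is the minimum of $v_3(h_e)$ over the basis elements which occur in $f$.
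\end{proof}

\section{A Grassmann bundle over $\P^3$}\label{sec-grass}

In this section we construct the obstruction used for Theorem \ref{thm-four}. The characteristic is arbitrary. Here the projective space of a vector space parametrizes lines.

Let $S=\K[z_0,z_1]=\bigoplus S_d$, and let $A=S_3^2$ be the space of pairs of binary cubics. Define
\[Y=\left\{(\xi,\psi,\varphi)\in(A\setminus0)\times(A^*)^4\times((S_{25}^2)^*)^{27}\ \middle|\ \psi_i(\xi)=0,\ \varphi_j(S_{22}\,\xi)=0\text{ for all }i,j\right\}.\]
This is the total space of a vector bundle on $A\setminus 0$.

\begin{proposition}\label{prop-Y}
The algebra $H^0(Y,\O)$ is not finitely generated.
\end{proposition}

Let $\Psi=(A^*)^4\cong\A^{32}$, let $K$ be an algebraic closure of its function field, and let $N\subset A\otimes K$ be the kernel of the generic $\psi\in\Psi$. On $\P(N)\cong\P^3_K$, with hyperplane bundle $H$, multiplication by $\xi$ defines a vector bundle $\V$ of rank $29$:
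\[0\to S_{22}\otimes H^{-1}\to S_{25}^2\otimes\O\to\V\to0.\]
Let $Z$ be the Grassmann bundle of rank two subbundles $\W\subset\V$, or equivalently of rank $27$ quotients. We will show that
\[D=(\det\W)^{-1}\otimes H^8\]
is nef but not semiample on $Z$.

\subsection{Pairs of cubics with a common quadratic factor}

Consider the incidence variety
\[\CC=\{(\psi,q,g)\in\Psi\times\P(S_2)\times\P(S_1^2)\mid\psi(qg)=0\}.\]
It is a vector bundle over $\P^2\times\P^3$, so it is smooth and irreducible of dimension $33$. Let $H_q$ and $H_g$ be the hyperplane bundles of the two factors, and let $\Gamma=\CC_K$ be the geometric generic fiber over $\Psi$. The map $(q,g)\mapsto qg$ sends $\Gamma$ to $\P(N)$ and pulls $H$ back to $H_q\otimes H_g$.

\begin{lemma}\label{lem-quartic}
The curve $\Gamma$ maps isomorphically onto an integral quartic in $\P(S_2)$. The degrees of $H_q$ and $H_g$ on $\Gamma$ are $4$ and $6$. The degree zero line bundle $L=H_g^2\otimes H_q^{-3}$ has infinite order in $\Pic(\Gamma)$.
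\end{lemma}

\begin{proof}
Let $M(\psi,q)$ be the $4\times4$ matrix of $g\mapsto\psi(qg)$, and let $\CC'\subset\Psi\times\P^2$ be the hypersurface $\det M=0$. For fixed $q$, the linear map $\psi\mapsto M(\psi,q)$ is surjective. Hence the locus of corank $c$ has dimension $34-c^2$, and its preimage in $\CC$ has dimension $33-c^2+c$.

The map $\CC\to\CC'$ is an isomorphism over the corank one locus. By the dimension count, the complement of this open set has codimension at least two in $\CC$ and does not dominate $\Psi$. Thus $\Gamma$ is isomorphic to a plane quartic. It is also a complete intersection of four divisors of bidegree $(1,1)$ in $\P^2\times\P^3$, which gives the stated degrees.

We next examine one special fiber. Write an element of $A$ as $(\sum\alpha_iz^i,\sum\beta_iz^i)$, with $z=z_1/z_0$, and put
\[\psi^0=(\alpha_0-\beta_3,\ \alpha_3-\beta_0,\ \alpha_1,\ \alpha_0+\beta_2).\]
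For $q=q_0+q_1z+q_2z^2$ we have
\[M(\psi^0,q)=\begin{pmatrix}q_0&0&0&-q_2\\0&q_2&-q_0&0\\q_1&q_0&0&0\\q_0&0&q_2&q_1\end{pmatrix},\qquad\det M(\psi^0,q)=q_1(q_0^3-q_2^3)+q_0^3q_2.\]
The determinant is linear in $q_1$ with coprime coefficients, so it is irreducible. Let $\Psi^\circ\subset\Psi$ be the open set on which $\det M$ is a geometrically irreducible quartic form. It contains $\psi^0$, so $\Gamma$ is integral. Moreover, $M(\psi^0,z)$ has corank two. The fiber of $\CC$ over $\psi^0$ therefore contains a line on which $q$ is constant, and $L$ has degree $2$ on this line.

Suppose that $L^m$ is trivial on $\Gamma$ for some $m>0$. Then it is trivial on the generic fiber. So on $\CC^\circ=\CC|_{\Psi^\circ}$ it is represented by a combination of prime divisors which do not dominate $\Psi$.

We claim that every such prime divisor $B$ is principal. The generic point of $B$ lies in the corank one locus. Since $\CC'\to\Psi$ is flat with integral fibers over $\Psi^\circ$, the image of $B$ in $\CC'$ is the scheme-theoretic preimage of an irreducible hypersurface $\{h=0\}$ of $\Psi^\circ\subset\A^{32}$. Thus $B=\operatorname{div}(h)$ outside codimension two, and hence everywhere.

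It follows that $L^m$ is trivial on $\CC^\circ$. This is impossible, since it has degree $2m$ on a line over $\psi^0$.
\end{proof}

\subsection{The line bundle $D$}

We need two further properties of the generic subspace $N$.
\begin{enumerate}
\item[(a)] Only finitely many points of $\P(N)$ are pairs of proportional cubics.
\item[(b)] The evaluation map $N\otimes\O_{\P^1}\to\O(3)^2$ is surjective with kernel $\O(-3)^2$.
\end{enumerate}
Property (a) holds because the proportional pairs form a subvariety of codimension three in $\P(A)$. Property (b) follows if multiplication $N\otimes S_2\to S_5^2$ is bijective, for then the kernel has rank two and degree $-6$, and its twist by $\O(2)$ has no sections. Bijectivity is an open condition, and it holds for the subspace $\langle z_0^3,z_1^3\rangle^{\oplus 2}$.

Let $\xi\colon C\to\P(N)$ be a nonconstant map from a smooth projective curve. Over the function field of $C$, write $\xi=qg$, where $q$ is a form of degree $\ell$ and the two components of $g$ are coprime. By (a) we have $\ell\leq2$. The factors extend to maps $C\to\P(S_\ell)$ and $C\to\P(S_{3-\ell}^2)$. We again write $H_q,H_g$ for the pullbacks of the hyperplane bundles, so that $H=H_q\otimes H_g$ on $C$. The pullback $\V_C$ contains the rank $\ell$ subbundle
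\[T=gS_{22+\ell}/\xi S_{22}=(S_{22+\ell}\otimes H_g^{-1})/(S_{22}\otimes H^{-1}).\]
The same formula, with $\ell=2$, defines a subbundle on $\Gamma$, and hence a map $\Gamma\to Z$. We have $\det T=H_g^{-25}\otimes H^{23}$ on $\Gamma$, so
\begin{equation}\label{eq-restriction}
D|_\Gamma=H_g^{25}\otimes H^{-15}=L^5.
\end{equation}

\begin{lemma}\label{lem-Dnef}
The line bundle $D$ is nef.
\end{lemma}

\begin{proof}
It is ample on the fibers of $Z\to\P(N)$. So let $\xi\colon C\to\P(N)$ be as above, put $h=\deg_CH$, and let $W\subset\V_C$ be a rank two subbundle. We must show that $\deg W\leq8h$.

Taking the determinant with $g$ defines a map $\V_C\to S_{28-\ell}\otimes H_g$. Its kernel is $T$, because the components of $g$ are coprime at the generic point. Therefore every subsheaf of $\V_C/T$ has slope at most $\deg H_g$, and $\deg H_g\leq h$. There are three cases.

If $W\cap T=0$, then $\deg W\leq2h$.

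If $W=T$, then $\ell=2$ and $C\to Z$ factors through $\Gamma$. By \eqref{eq-restriction}, $\deg W=8h$.

Finally, suppose that $W\cap T$ has rank one. Replacing $C$ by a finite cover, we may assume that the roots of $q$ are maps $s_i\colon C\to\P^1$. If $\ell=2$, the two roots are distinct, since the quartic of Lemma \ref{lem-quartic} is not contained in the locus of squares. The subbundle $H^{-1}\subset N\otimes\O_C$ lies in the kernel of evaluation at $s_i$. By (b) this kernel is $s_i^*\O(-3)^2$, so $\deg s_i\leq h/3$. Evaluation at the roots embeds $T$ in $\bigoplus_is_i^*\O(22+\ell)\otimes H_g^{-1}$. Consequently
\[\deg(W\cap T)\leq(22+\ell)\frac h3-\deg H_g\leq8h-\deg H_g.\]
The quotient $W/(W\cap T)\subset\V_C/T$ has degree at most $\deg H_g$, so $\deg W\leq8h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Y}]
Suppose that $H^0(Y,\O)$ is finitely generated. By Lemma \ref{lem-fiber}, applied to $Y\to\Psi$, so is
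\[H^0(Y_K,\O)=\bigoplus_{e\in\Z}H^0(\P(N),\Sym(\V^{\oplus27})\otimes H^e).\]
By \eqref{eq-fft}, the $\SL_{27}$-invariants of this algebra form the Cox ring of $Z$. Lemmas \ref{lem-nef} and \ref{lem-Dnef} now show that $D$ is semiample. By \eqref{eq-restriction}, a positive power of $L$ is globally generated on $\Gamma$. It has degree zero, so it is trivial. This contradicts Lemma \ref{lem-quartic}.
\end{proof}

\section{Four subspaces and proofs of the main results}\label{sec-four}

In this section we prove Theorem \ref{thm-four}, Corollary \ref{cor-symbolic}, and Theorem \ref{thm-main}. Put
\[V_0=S_{37}\oplus S_{14}^{3}\oplus S_{35}^{4}\oplus S_{13}^{27},\qquad V_1=S_{38}\oplus S_{15}^{3}\oplus S_{36}^{4}\oplus S_{14}^{27},\qquad V=V_0\oplus V_1.\]
The dimensions of $V_0$ and $V_1$ are $605$ and $640$. Our four subspaces of $V$ are
\begin{equation}\label{eq-subspaces}
L_1=V_1,\qquad L_2=V_0,\qquad L_3=\{(p,z_0p)\mid p\in V_0\},\qquad L_4=\{(p,z_1p)\mid p\in V_0\}.
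\end{equation}
Any two of them meet only in $0$, because multiplication by a nonzero linear form is injective.

\subsection{An invariant ring}

The group $G=S_1\cong\G_a^2$ acts on $V$ by $\ell\cdot(p,q)=(p,q+\ell p)$.

\begin{proposition}\label{prop-invariants}
The algebra $\K[V]^G$ is not finitely generated.
\end{proposition}

We use apolarity for binary forms. For $f\in S_j$ and $\eta\in S_{73}^*$, define $f\circ\eta\in S_{73-j}^*$ by $(f\circ\eta)(g)=\eta(fg)$. If $\eta\neq0$, its annihilator $\Ann(\eta)\subset S$ is generated by two coprime forms whose degrees add up to $75$. Conversely, every such pair generates the annihilator of a functional $\eta$, which is unique up to a scalar. These results of Sylvester and Macaulay hold in every characteristic; see \cite[Section 1.3]{IK}.

\begin{proof}
Consider the open subsets
\[\Omega^\circ=\{\eta\mid\Ann(\eta)_{36}=0\}\ \subset\ \Omega=\{\eta\mid\Ann(\eta)_{22}=0\}\ \subset\ S_{73}^*.\]
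A nonzero form of degree $36$ annihilates a space of functionals of dimension $36$. The complement of $\Omega^\circ$ therefore has dimension at most $72$, hence codimension at least two.

For $\eta\in\Omega$ and $51\leq j\leq73$, the map $S_j\to S_{73-j}^*$ defined by $\eta$ is surjective, since its transpose is injective. So the spaces $\Ann(\eta)_j$ form a vector bundle on $\Omega$. Let $j_1,\ldots,j_{34}$ consist of three copies of $52$, then four copies of $73$, then $27$ copies of $51$. Put
\[X=\{(\eta,f_1,\ldots,f_{34})\mid\eta\in\Omega,\ f_i\in\Ann(\eta)_{j_i}\}.\]
This is a vector bundle on $\Omega$, and it has the same regular functions as its restriction $X^\circ$ to $\Omega^\circ$. We compare $X$ first with $V$ and then with $Y$.

\smallskip
\emph{Step 1: if $\K[V]^G$ is finitely generated, so is $H^0(X,\O)$.}
Write $p=(a,p_1,\ldots,p_{34})\in V_0$ and $q=(b,q_1,\ldots,q_{34})\in V_1$. The forms $a,b,p_i,q_i$ have degrees $37$, $38$, $j_i-38$, and $j_i-37$. Let $V^\circ\subset V$ be the open set where the $G$-invariant resultant $\operatorname{Res}(a,b)$ is nonzero. On $V^\circ$, the maximal minors of the map $(a,b)\colon S_{36}\oplus S_{35}\to S_{73}$ give a $G$-invariant functional $\eta(a,b)$ with annihilator $(a,b)$. Consider the $G$-invariant morphism
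\[V^\circ\times\G_m\to X^\circ,\qquad(p,q,\tau)\mapsto\big(\tau\,\eta(a,b),\ (aq_i-bp_i)_{i=1}^{34}\big).\]

For $\eta\in\Omega^\circ$, the generators of $\Ann(\eta)$ have degrees $37$ and $38$. To choose them is to choose a nonzero element $a$ of the line $\Ann(\eta)_{37}$, together with an element $b$ of the three-dimensional space $\Ann(\eta)_{38}$ outside $S_1a$. These spaces form vector bundles on $\Omega^\circ$. The choice determines $\tau$. It also determines $p_i$ and $q_i$ from $f_i$, because the only syzygy of $(a,b)$ has degree $75$.

The morphism is therefore a principal bundle for $G\rtimes\G_m^2$. Here $(\lambda,\mu)\in\G_m^2$ multiplies $a,b,p_i,q_i,\tau$ by $\lambda,\mu,\mu^{-1},\lambda^{-1},\lambda^{-37}\mu^{-36}$, respectively. Step 1 follows, since
\[H^0(X,\O)=H^0(X^\circ,\O)=\big(\K[V]^G[\operatorname{Res}(a,b)^{-1},\tau^{\pm1}]\big)^{\G_m^2}.\]

\smallskip
\emph{Step 2: $H^0(X,\O)$ is not finitely generated.}
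We compute the geometric generic fiber of $(f_1,f_2,f_3)\colon X\to S_{52}^3$. Extend scalars to the corresponding field $K'$, and put $I=(f_1,f_2,f_3)$. There is an exact sequence on $\P^1$
\[0\to\O(-78)^2\to\O(-52)^3\xrightarrow{(f_1,f_2,f_3)}\O\to0.\]
Indeed, surjectivity with balanced kernel is an open condition, and it holds for $(z_0^{52},z_0^{26}z_1^{26},z_1^{52})$.

For $e\geq51$ this sequence gives $(S/I)_e\cong H^1(\O(e-78))^2$. By Serre duality we obtain isomorphisms
\[(S/I)_e^*\cong S_{76-e}^2\qquad(e\geq51),\]
which take the action $\circ$ to multiplication. In particular, the functionals $\eta\in S_{73}^*$ annihilated by $I$ form the space $S_3^2=A$. Since $I_{51}=0$, we also have $S_{51}^*\cong S_{25}^2$.

If $\eta$ corresponds to $\xi\in A$, then $S_{22}\circ\eta$ corresponds to $S_{22}\,\xi$. The equations of the generic fiber now read as follows.
\begin{itemize}
\item The functional $\eta$ lies in $\Omega$ if and only if $\xi\neq0$.
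\item A form $f\in S_{73}$ annihilates $\eta$ if and only if its class in $(S/I)_{73}=A^*$ vanishes on $\xi$.
\item A form $f\in S_{51}=(S_{25}^2)^*$ annihilates $\eta$ if and only if it vanishes on $S_{22}\,\xi$.
\end{itemize}
After choosing a complement to $I_{73}$ in $S_{73}$, we see that the generic fiber is the product of $Y\otimes_\K K'$ with the affine space $I_{73}^{\oplus 4}$. Proposition \ref{prop-Y} and Lemma \ref{lem-fiber} complete the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-four} and Corollary \ref{cor-symbolic}}

Let $I_i\subset\K[V]$ be the ideal of $L_i$, with the convention that $I_i^r=\K[V]$ for $r\leq0$.

\begin{theorem}[Theorem \ref{thm-four}]\label{thm-four-rees}
The Cox ring of the blow-up of $\P(V)$ along the subspaces \eqref{eq-subspaces}, namely
\[R=\bigoplus_{\br\in\Z^4}(I_1^{r_1}\cap I_2^{r_2}\cap I_3^{r_3}\cap I_4^{r_4})\,x^{-\br},\]
is not finitely generated.
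\end{theorem}

\begin{proof}
The algebra $R$ is graded by $\br$ and by the polynomial degree $d$. Consider the subgroup of degrees with $\br=(d-m,m,m,m)$.

A form $f$ of degree $d$ lies in $I_1^{d-m}\cap I_2^m$ if and only if it has bidegree $(d-m,m)$ in $(p,q)$. For such a form, $f(p,q+z_0p)$ is the sum of $f(p,q)$ and terms of degree less than $m$ in $q$. Hence $f\in I_3^m$ if and only if $f(p,q+z_0p)=f(p,q)$. By rescaling $p$, this is equivalent to invariance under the subgroup $\K z_0\subset G$. Likewise, $f\in I_4^m$ if and only if $f$ is invariant under $\K z_1$.

Since $\K[V]^G$ is bigraded, it is isomorphic to the part of $R$ graded by this subgroup. Now apply Proposition \ref{prop-invariants}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-symbolic}]
For at most three subspaces, the symbolic Rees algebra is the part of $R(E)$ in degrees $\br=(r,\ldots,r)$ with $r\geq0$, where $E$ has type $A$ or $D$. It is finitely generated by Section \ref{sec-AD} and Gordan's lemma.

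For the counterexample, adjoin variables $w,w'$ to $\K[V]$. Put $J_1=I_1+(w)$ and $J_i=I_i+(w')$ for $i=2,3,4$. The symbolic Rees algebra of $\bigcap J_i$ is $\bigoplus_{r\geq0}\bigcap_i J_i^r$. Its component of degree $r$, of degree $d$ on $V$, and of degrees $e,e'$ in $w,w'$ is
\[(I_1^{r-e}\cap I_2^{r-e'}\cap I_3^{r-e'}\cap I_4^{r-e'})_d\ w^ew'^{e'}.\]
By the previous proof, setting $w=w'=1$ maps the subring where $d=2r-e-e'$ onto $\K[V]^G$. So the symbolic Rees algebra is not finitely generated. It is nonnegatively graded with a polynomial ring in degree zero, so it is not Noetherian.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

It remains to treat $E_6$. Let $E=\langle a_1,b_1\rangle\oplus\langle a_2,b_2\rangle$, with $c_j=b_j-a_j$. As in Section \ref{sec-AD}, let the smaller weight of each filtration on each summand be zero. Put
\[(v_1(a_1),v_1(a_2))=(7,5),\qquad(v_2(b_1),v_2(b_2))=(15,7),\qquad v_3(c_1)=v_3(c_2)=1.\]
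This filtered space has type $(2,2,1)$. It defines a sum of two rank two bundles on $\P^2$.

\begin{proposition}\label{prop-E6}
In characteristic zero, $R(E)$ is not finitely generated.
\end{proposition}

\begin{proof}
Put $t_j=b_j/a_j$. The component of $R(E)$ of bidegree $(d_1,d_2)$ and degree $\br$ consists of the polynomials in $t_1,t_2$ which vanish to order at least $r_3$ at $(1,1)$ and whose exponents satisfy
\[0\leq e_j\leq d_j,\qquad 7(d_1-e_1)+5(d_2-e_2)\geq r_1,\qquad15e_1+7e_2\geq r_2.\]
Hence $R(E)$ is the Cox ring of $\Bl_1P$, where $P$ is the complete toric surface with rays $\pm(1,0)$, $\pm(0,1)$, $(15,7)$, $(-7,-5)$, and $1$ is the identity of its torus.

The vectors $(15,7)$, $(-7,-5)$, $(0,1)$ generate $\Z^2$ and satisfy
\[7(15,7)+15(-7,-5)+26(0,1)=0.\]
So there is a birational morphism $\Bl_1P\to\Bl_1\P(7,15,26)$. The Cox ring of the target is not finitely generated \cite[Example 1.3]{GK}. By \cite{Oka}, the Mori dream property descends along surjective morphisms of normal $\mathbb{Q}$-factorial projective varieties. Thus $\Bl_1P$ is not a Mori dream space.
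\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Section \ref{sec-AD} shows that (3) implies (1), with the stated degree bound. The bundles $\E$ and $\E^{\oplus m}$ have the same type, so (1) and (2) are equivalent by \cite[Theorem 1.3]{GM}.

Suppose that (3) fails. If $n\geq4$, start with the filtered space $V^*$ whose $i$-th filtration has weights $0,1$ and step $L_i^\perp$. Its Rees algebra is the ring of Theorem \ref{thm-four-rees}. If $n=3$, then two of the $k_i$ are at least $2$, and we start with the filtered space of Proposition \ref{prop-E6}.

Adding a one-dimensional summand with a new weight in one filtration, and existing weights in the others, adds exactly one step. In this way we reach type $\bk$, and by Lemma \ref{lem-basic} the Rees algebra is still not finitely generated. On a smooth projective toric surface with at least $n$ rays, assign these filtrations to $n$ of the rays and trivial filtrations to the rest.
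\end{proof}

\begin{question}
Does Theorem \ref{thm-main} hold in positive characteristic? The equivalence of (1) and (3) would follow from a single counterexample of type $(1,2,2)$.
\end{question}

\section{Direct sums}\label{sec-sums}

In this section we prove Theorem \ref{thm-sum}, so the characteristic is zero. The second summand is used to restrict $\E$ to a curve of Fermat type. On a curve, finite generation is very restrictive. The next lemma is a form of the phenomenon behind Mumford's example \cite[Example I.10.6]{Har}; compare \cite[Theorems 1.6 and 1.7]{Tev} for stable bundles of rank two.

\begin{lemma}\label{lem-curve}
Let $C$ be a smooth projective curve with an ample line bundle $\O_C(1)$, and let $M$ be a vector bundle of rank $r\geq2$ on $C$. Suppose that
\[\bigoplus_{e\in\Z}H^0(C,\Sym(M^{\oplus q})(e))\]
is finitely generated for every $q$.
\begin{enumerate}
\item If $M$ is not semistable, its last Harder--Narasimhan quotient $\pi\colon M\to Q$ splits.
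\item If $M$ is semistable, then $\P M$ becomes trivial on a finite cover of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that Harder--Narasimhan filtrations are preserved by finite covers.

For (1), let $q$ be the rank of $Q$, and choose $m>0$ and $e$ such that $(\det Q)^m(e)$ has degree zero. Every quotient of a finite pullback of $M$ has slope at least that of the pullback of $Q$. So $(\det\QQ)^m(e)$ is nef on the bundle of rank $q$ quotients of $M$. It is semiample by \eqref{eq-fft} and Lemma \ref{lem-nef}. After scaling $(m,e)$, it has a section $\sigma$ which does not vanish identically along the curve defined by $\pi$. The restriction of $\sigma$ to this curve trivializes $(\det Q)^m(e)$.

We may thus view $\sigma$ as a function on the total space of $\Hom(M,Q)$, with $\sigma(g\pi)=\det(g)^m$ for $g\in\End(Q)$. Its fiberwise derivative at $\pi$ has the form $\psi\mapsto\operatorname{tr}(\psi s)$ for a map $s\colon Q\to M$. Taking $\psi=g\pi$ gives $\operatorname{tr}(g\pi s)=m\operatorname{tr}(g)$ for all $g$. Hence $s/m$ splits $\pi$.

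For (2), choose $m>0$ and $e$ with $m\mu(M)+e\deg\O_C(1)=0$, where $\mu$ denotes the slope. The line bundle $\O_{\P M}(m)\otimes\O_C(e)$ is nef, hence semiample, and its top self-intersection is zero. So every point of $\P M$ lies on a curve of degree zero, and such a curve dominates $C$.

Choose such curves through $r+1$ points in general position in one fiber. On a common finite cover $C'$ they give quotient line bundles $N_0,\ldots,N_r$ of $M_{C'}$, each of degree $\mu(M_{C'})$, and generically in general position. The map $M_{C'}\to N_1\oplus\cdots\oplus N_r$ is injective between bundles of the same rank and degree, so it is an isomorphism. The induced maps $N_j\to N_0$ are nonzero, so they are isomorphisms too. Thus $M_{C'}\cong N_0^{\oplus r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
Lemma \ref{lem-basic} and \cite[Theorem 1.3]{GM} show that (1) implies (2), and (2) implies (3) by \cite[Corollary 5.8]{GM}.

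Suppose that $\E$ does not split. Let $E$ be an indecomposable summand of its Klyachko data of dimension $r\geq2$. The number $n$ of rays is then at least $3$. By Jordan's theorem there is a constant $J$ such that every finite subgroup of $\PGL_r$ has a normal abelian subgroup of index at most $J$. Let $p$ be any prime larger than $r$, $J$, and all differences of weights of $E$.

Let $\F$ be $\KK_p$. On a surface, we may instead let $\F$ be the rank two bundle whose filtrations have weights $0,p$ and whose steps are $n$ distinct lines. Its flag bundle $\P\F$ is a Mori dream space by \cite{Gon}. In both cases we assume that $\FL(\E\oplus\F)$ is a Mori dream space and derive a contradiction. Let $F$ be the Klyachko data of $\F$. By \cite[Theorem 1.3]{GM} and Lemma \ref{lem-basic}, all the algebras $R(E^{\oplus q}\oplus F^{\oplus m})$ are finitely generated.

\smallskip
\emph{Step 1: restriction to a curve.}
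Let $U\subset\A^n$ be the open set where at most one coordinate vanishes. A filtered space $W$ defines a vector bundle $\widetilde W$ on $U$. On the chart where only $x_i$ may vanish, it has the frame $x_i^{-v_i(w)}w$, where $w$ runs through a basis adapted to $F^i$. By definition, $R(W)=H^0(U,\Sym\widetilde W)$.

For $\F=\KK_p$, the scheme $\Spec_U\Sym\widetilde F^{\oplus(n-2)}$ is defined over $U$ by the equations
\[\sum_{i=1}^n y_{ji}x_i^p=0,\qquad 1\leq j\leq n-2.\]
For the rank two bundle, $\Spec_U\Sym\widetilde F$ is defined by $\lambda_i(z)=y_ix_i^p$, where $z\in\A^2$ and the linear forms $\lambda_i$ span the steps. In both cases, the geometric generic fiber of the projection to the $y$ coordinates is the punctured affine cone over a curve
\[C=\{[x]\in\P_K^{n-1}\mid(x_1^p,\ldots,x_n^p)=(\ell_1(z),\ldots,\ell_n(z))\text{ for some }z\in K^2\},\]
where the linear forms $\ell_i$ are pairwise independent. This is a smooth connected complete intersection. It is a Galois cover of $\P^1$ with group $\Delta=\mu_p^n/\mu_p$, with ramification index $p$ over each point $\ell_i=0$.

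The bundle $\widetilde E$ is equivariant for $\G_m^n$, so it descends to a $\Delta$-equivariant bundle $M$ on $C$. By Lemma \ref{lem-fiber}, $M$ satisfies the hypothesis of Lemma \ref{lem-curve}.

\smallskip
\emph{Step 2: $M$ has no $\Delta$-invariant idempotent endomorphism other than $0$ and $1$.}
An invariant endomorphism $\phi$ is an element of $\End(E)\otimes K(\P^1)$, and it is regular away from the points $\ell_i=0$. In a basis $(e_a)$ adapted to $F^i$, regularity above $\ell_i=0$ means that the entry $\phi_{ab}$ has order at least $v_i(e_b)-v_i(e_a)$ on $C$. This order is a multiple of $p$, so it is nonnegative by the choice of $p$.

Hence $\phi$ is constant, and the same inequalities show that it preserves every filtration. The endomorphism ring of the filtered space $E$ is local with residue field $\K$, so it remains local over $K$. This proves Step 2.

\smallskip
\emph{Step 3: construction of an idempotent.}
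If $M$ is not semistable, its last Harder--Narasimhan quotient is $\Delta$-equivariant. Averaging the splitting of Lemma \ref{lem-curve}(1) then contradicts Step 2.

So $M$ is semistable, and $\P M_{C'}\cong\P^{r-1}\times C'$ for a finite cover $C'\to C$. We may assume that $C'\to\P^1$ is Galois, with group $\Pi$. The map $\Pi\to\Delta$ gives an action of $\Pi$ on $\P M_{C'}$. Every morphism $C'\to\PGL_r$ is constant, so this action defines a homomorphism $\rho\colon\Pi\to\PGL_r$.

Since $\P^1$ is simply connected, $\Pi$ is generated by elements $g$ which fix a point of $C'$. Such an element acts on the fiber over that point through its image in $\Delta$, so $\rho(g)^p=1$. As $p>J$, all these $\rho(g)$ lie in one abelian subgroup. Therefore $\rho(\Pi)$ is an abelian $p$-group.

The commutators of lifts of its elements to $\GL_r$ are scalars whose order divides both $r$ and a power of $p$. They are thus trivial, and the lifts can be diagonalized simultaneously. A coordinate projection is then a $\Pi$-invariant idempotent of $M_{C'}$ different from $0$ and $1$. It descends to a $\Delta$-invariant idempotent of $M$, contradicting Step 2.
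\end{proof}

\end{document}
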